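\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the exact regularity of maximal distance minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal distance minimizer is a shortest connected set whose closed $r$-neighbourhood contains a given compact set. In the plane such a set is known to be a finite tree with straight triple junctions and angles at least $2\pi/3$. We prove that, in addition, every subarc of an edge is either convex or has total curvature at most a constant times its length.

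We also prove the converse: a planar tree with these properties is the unique minimizer for its own $r$-neighbourhood when $r$ is small. The only proviso concerns corners of exactly $2\pi/3$, at which we require the tangent to be $\frac12$-H\"older. This modulus is sharp. In $\R^n$, $n\ge3$, we determine all piecewise $C^3$ minimizers. Their edges need not be straight near a triple junction.
\end{abstract}

\section{Introduction}

Let $M\subset\R^n$, $n\geq2$, be compact and let $r>0$. Write $N_r(X)$ for the closed $r$-neighbourhood of a set $X$. A \emph{(maximal distance) minimizer} is a set of least length $\H$ among the compact connected sets $\Sigma$ with
\[
F_M(\Sigma):=\max_{y\in M}\dist(y,\Sigma)\le r,\qquad\text{that is,}\qquad M\subset N_r(\Sigma).
\]
A set $\Sigma$ of finite length in this class is a \emph{local minimizer} if, for some $\eps>0$, the class contains no shorter set $\Sigma'$ with $\diam(\Sigma\triangle\Sigma')\le\eps$. We rely on the following known facts; see \cite{CT} for a survey.
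\begin{itemize}
\item[(a)] Minimizers exist and contain no loops \cite{MPS,PS04}.
\item[(b)] The tangent rays of a local minimizer $\Sigma$ at a point $x$ correspond one-to-one to the components of $\Sigma\setminus\{x\}$. Their pairwise angles are at least $2\pi/3$ \cite{GT}.
\item[(c)] For $n=2$, near each of its points a local minimizer is either a regular tripod centred at the point, or consists of one or two arcs issuing from the point. Along each of these arcs the one-sided tangents converge to the tangent at the point \cite{T19,GT}.
\end{itemize}

Is this all that can be said about the shape of a minimizer? This is the \emph{inverse problem} of Basok, Cherkashin and Teplitskaya \cite{BCT}: decide whether a given set is a minimizer for some $M$ and $r$. They proved that the answer is yes for simple $C^{1,1}$ curves, building on work of Tilli \cite{Ti}. They also proved it for Steiner trees of stable topology and for a particular convex polygonal line with infinitely many corners.

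Our main result, Theorem~\ref{main}, adds one condition to (b) and (c), and shows that the list is then essentially complete.
\begin{itemize}
\item Every subarc of an edge of a planar local minimizer is convex or has total curvature at most a constant times its length.
\item Conversely, a planar tree with all these properties is the unique minimizer for $M=N_r(\Sigma)$ for all small $r$, provided its tangent is $\frac12$-H\"older at the corners of angle exactly $2\pi/3$.
\item The converse is false with any weaker modulus of continuity at such corners.
\end{itemize}
This solves the planar inverse problem for all sets without a corner of exactly $2\pi/3$, and for all piecewise $C^{1,1}$ sets. Theorem~\ref{space} solves it for piecewise $C^3$ trees in $\R^n$, $n\ge3$. For all these sets we also get a positive answer, for small radii, to the uniqueness question of \cite{BCT} and \cite[Question 1.5]{T25}. We do not decide the inverse problem for an individual planar tree having a corner of $2\pi/3$ at which the H\"older condition fails, nor for general non-smooth trees in space.

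For the related average distance problem, one-sided regularity of tangents was proved by Lemenant \cite{Le}, and finiteness of total curvature by Lu and Slep\v cev \cite{LS}.

Subsection~\ref{steiner} recalls the tools we take from the Steiner problem. Section~\ref{notation} fixes the terminology. Section~\ref{results} states the theorems and then proves the lemmas behind them.

\subsection{Steiner problem}\label{steiner}

A \emph{regular tripod} is a union of three segments with a common end and pairwise angles $2\pi/3$. Consider an isosceles triangle with legs $L$ and apex angle $2\pi/3-2\varphi$, where $0<\varphi<\pi/3$. The shortest connected set containing its vertices is a regular tripod, of length
\begin{equation}\label{iso}
2L\cos\varphi .
\end{equation}

Maxwell's formula \cite{GP,IT} expresses the length of a locally minimal tree as the work of unit forces applied at its terminals. Our proof of the converse starts from this idea, with forces spread along the edges. The main task is to control the error which arises when a competitor picks the forces up in the wrong order.

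We also use Go\l\k ab's theorem in its local form \cite{AT,PS13}. If compact connected sets $\Gamma_k\subset\R^n$ converge to $\Gamma$ in the Hausdorff distance, then $\H(\Gamma\cap V)\le\liminf\H(\Gamma_k\cap V)$ for every open set $V$.

\section{Notations and definitions}\label{notation}

We write $B_\rho(x)$ for the open ball, and $a^\pm=\max(\pm a,0)$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
A \emph{tree} is a connected union, without loops, of finitely many rectifiable arcs which meet only at their ends. Its points of order one are \emph{endpoints}, and those of order at least three are \emph{branching points}. These points cut the tree into \emph{edges}.
\end{definition}

\begin{definition}
The \emph{total curvature} of an arc is the total variation of its unit tangent, measured on the sphere. A planar arc is \emph{convex} if its tangent turns in one direction only. A \emph{corner} is an interior point of an edge at which the two tangent rays make an angle less than $\pi$. The corner is \emph{critical} if this angle equals $2\pi/3$.
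\end{definition}

A compact connected set $\Sigma'$ \emph{improves} $\Sigma$ if it is shorter and $N_r(\Sigma)\subset N_r(\Sigma')$. Whatever $M$ is, a local minimizer cannot be improved by a change of small diameter. As in \cite{T19,GT}, we build improvements by deleting a piece and adding a short set which restores the covering. The following test checks the covering.

\begin{lemma}\label{cover}
Suppose that for every unit vector $\nu$ there is $z\in\Sigma'$ with $|z-x|\le r$ and $(z-x)\cdot\nu\ge|z-x|^2/(2r)$. Then $\overline{B_r(x)}\subset N_r(\Sigma')$.
\end{lemma}
\begin{proof}
The ball $\overline{B_r(z)}$ contains $x$ and $x+r\nu$, hence the segment between them.
\end{proof}

\section{Results}\label{results}

\subsection{The main theorem}

\begin{theorem}\label{main}
For a compact connected set $\Sigma\subset\R^2$ other than a point, consider the following conditions.
\begin{itemize}
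\item[(i)] $\Sigma$ is a tree, and it coincides with a regular tripod near each branching point.
\item[(ii)] The edges have finite total curvature, and the angle at each corner is at least $2\pi/3$.
\item[(iii)] There is $K$ such that every subarc of an edge is either convex or has total curvature at most $K$ times its length.
\item[(iv)] The two arcs of length $s$ issuing from a critical corner have total curvature $O(\sqrt s)$ as $s\to0$.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item Every local minimizer satisfies (i)--(iii). For sufficiently short subarcs one can take $K=C_0/r$, where $C_0$ is an absolute constant.
\item If $\Sigma$ satisfies (i)--(iv), then for all sufficiently small $r$ it is the unique minimizer for $M=N_r(\Sigma)$.
\item Let $\omega>0$ be nondecreasing, with $\omega(s)/\sqrt s\to\infty$ as $s\to0$. There is a convex arc, of class $C^1$ apart from one critical corner, which satisfies (iv) with $\omega(s)$ in place of $O(\sqrt s)$ and is not a local minimizer for any $M$ and $r$.
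\end{enumerate}
\end{theorem}

\begin{theorem}\label{space}
Let $n\ge3$, and let $\Sigma\subset\R^n$ be a tree made of finitely many arcs whose arclength parametrizations are $C^3$ up to their ends. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is a local minimizer for some $M$ and $r$.
\item For all sufficiently small $r$, $\Sigma$ is the unique minimizer for $N_r(\Sigma)$.
\item Whenever two different arcs $\gamma_i,\gamma_j$ are parametrized by arclength from a common end,
\[
\gamma_i'(0)\cdot\gamma_j'(0)\le-\tfrac12\qquad\text{and}\qquad\gamma_i''(0)\cdot\gamma_j'(0)\ge0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{space}]
The three parts of Theorem~\ref{main} are Propositions~\ref{necessity}, \ref{converse} and~\ref{example}, respectively. In Theorem~\ref{space}, the implication $1\Rightarrow3$ follows from (b) and Proposition~\ref{bend}. The implication $3\Rightarrow2$ is Proposition~\ref{converse}, and $2\Rightarrow1$ is trivial.
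\end{proof}

\begin{corollary}\ 
\begin{enumerate}
\item For a planar compact connected set which is not a point and has no critical corner, being a local minimizer for some data, being a minimizer for some data, and satisfying (i)--(iii) are equivalent.
\item Every convex arc whose angles exceed $2\pi/3$ is a minimizer. So the curvature of a minimizer can be singular continuous, and its corners can be dense.
\item For $0<\beta<1$ the graph of $|t|^{1+\beta}$ over $[-1,1]$ is a minimizer, while the graph of $t|t|^{\beta}$ is not a local minimizer.
\item A planar tree made of finitely many $C^{1,1}$ arcs is a minimizer if and only if it satisfies (i), its angles are at least $2\pi/3$, and it is convex near each corner.
\item Every polygonal tree in $\R^n$ with all angles at least $2\pi/3$ is a minimizer.
\item Three short arcs of great circles of a sphere in $\R^3$, issuing from one point at angles $2\pi/3$, form a minimizer. So the straightness of triple junctions proved in \cite{T19} fails in space.
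\end{enumerate}
\end{corollary}

The rest of the paper proves the four propositions just cited.

\subsection{Lemmas on planar minimizers}

In this subsection $\Sigma\subset\R^2$ is a local minimizer. We rescale so that $r=1$.

By (c) and compactness, $\Sigma$ is a finite graph. It has no loops. Otherwise, take a point of order two on a loop at which $\Sigma$ has a tangent line. Delete the arc of length $2\eps$ centred there, and add the circles of radius $\eps/10$ about its two ends. The deleted arc is within $o(\eps)$ of its chord, so by Lemma~\ref{cover} this is an improvement for small $\eps$. Thus (i) holds.

Place the origin at a non-branching point. By (b) and (c), near the origin $\Sigma$ is the graph $P(t)=(t,f(t))$ of a function on $J=(-\delta,\delta)$ or $J=[0,\delta)$, with $f(0)=0$ and Lipschitz constant $\Lambda\le2/3$. If the origin is not a corner, we choose the axes so that $f'(t)\to0$ as $t\to0$.

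An interior point $t$ of $J$ is a \emph{contact} if $B_1(P(t)+\nu)\cap\Sigma=\emptyset$ for some unit vector $\nu=(\nu_1,\nu_2)$. Since the graph leaves $P(t)$ in both directions, $|\nu_1|\le\Lambda|\nu_2|$. The contact is \emph{upper} if $\nu_2>0$ and \emph{lower} if $\nu_2<0$. Its \emph{slope} is $p_t=-\nu_1/\nu_2$; if there are several choices of $\nu$, what follows applies to each. The contacts of each kind form a relatively closed subset of the interior of $J$.

\begin{lemma}\label{convex}
If an open interval $I\subset J$ contains no upper (lower) contact, then $f$ is convex (concave) on $I$.
\end{lemma}
\begin{proof}
Suppose there is no upper contact, and fix $t\in I$. Consider the points $y\in N_1(\Sigma)$ at distance more than $1$ from $\Sigma\setminus B_\eps(P(t))$. As $\eps\to0$, every limit of such points has the form $P(t)+\nu$, where $\nu$ defines a lower contact. So for small $\eps$ the segments from $B_\eps(P(t))$ to any such $y$ go downwards and are steeper than the graph.

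If $f$ is not convex near $t$, some arc of the graph inside $B_\eps(P(t))$ lies strictly above its chord. A segment from a point of this arc to $y$ runs below the graph, so it crosses the chord. Hence replacing the arc by the chord improves $\Sigma$, a contradiction. The other case is symmetric.
\end{proof}

Assume now that every neighbourhood of $0$ contains contacts of both kinds. If $0$ is interior to $J$, it is itself a contact of both kinds, so it is not a corner. We may therefore shrink $J$ so that $\Lambda,\delta\le1/10$. Comparing circles with parabolas, we get for an upper contact $a$ and a lower contact $c$
\begin{equation}\label{parab}
Q_c(s):=f(c)+p_c(s-c)-(s-c)^2\ \le\ f(s)\ \le\ U_a(s):=f(a)+p_a(s-a)+(s-a)^2,\qquad s\in J.
\end{equation}
Letting $a,c\to0$ gives $|f(s)|\le s^2$. The constants in the rest of this subsection are absolute.

\begin{lemma}\label{slopes}
Let $a\ne c$ be an upper and a lower contact close to $0$, and put $\mu=(f(c)-f(a))/(c-a)$. Then $|p_a-\mu|+|p_c-\mu|\le C|a-c|$.
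\end{lemma}
\begin{proof}
Replacing $f$ by $-f$ if necessary, we assume $d=c-a>0$. The quadratic $W=U_a-Q_c$ is nonnegative on $J$, and
\[
W(c)=d(p_a-\mu+d),\qquad W(a)=d(p_c-\mu+d).
\]
Put $p=\max(p_a,p_c)$ and define $b\ge0$ by $400b^2=d(p-\mu+d)$. It suffices to prove $b\le Cd$, so we assume $d\le b$. Note that $b$ is small when $a$ and $c$ are close to $0$.

We first check that the window $[a-3b,a+3b]$ lies in $J$. This needs proof only if $J=[0,\delta)$. In that case $f(0)\le U_a(0)$, $f(2c)\ge Q_c(2c)$ and $|f(s)|\le s^2$ give $p\le6c$. Hence
\[
400b^2=dp+d^2+f(a)-f(c)\le9c^2 .
\]
So $20b\le3a+3b$, and $a>3b$.

Since $W(a+s)+W(a-s)=2W(a)+4s^2$ and $W\ge0$, we have $W\le Cb^2$ on the window. So there is an affine function $l$ of slope $p$ with $|f-l|\le C_1b^2$ on the window. On $[a-2b,a+2b]$ replace $f$ by the piecewise affine function $g$ with nodes
\[
g(a\pm2b)=f(a\pm2b),\qquad g(a\pm b)=l(a\pm b)\pm C_2b^2 .
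\]
Consider the four points $P(a\pm3b)$ and $(a\pm b,g(a\pm b))$. If $C_2$ is large in terms of $C_1$, their convex hull contains the disc of radius $18b^2$ about each deleted point. They are within $6b$ of each deleted point. By Lemma~\ref{cover} the covering is preserved, so the graph of $g$ is not shorter than that of $f$.

Let $\Psi(q)$ be $\sqrt{1+q^2}$ minus its tangent at $q=p$. For $|q|\le1/2$ we have $(q-p)^2/4\le\Psi(q)\le(q-p)^2/2$. Since $f$ and $g$ agree at $a\pm2b$,
\[
\frac{d(p-\mu)^2}{4}\le\int_a^c\Psi(f')\le\int_{a-2b}^{a+2b}\Psi(g')\le Cb^3 .
\]
But $p-\mu=400b^2/d-d\ge b^2/d$. Therefore $b\le Cd$.
\end{proof}

\begin{proposition}\label{necessity}
Part 1 of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
If some neighbourhood of $0$ lacks contacts of one kind, $\Sigma$ is convex near the origin by Lemma~\ref{convex}. Otherwise, let $I$ be an open interval of length $\lambda$, close to $0$, on which $f$ is neither convex nor concave. We claim that
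\begin{equation}\label{osc}
\operatorname{osc}_I f'\le C\lambda .
\end{equation}
By Lemma~\ref{convex}, $I$ contains an upper contact $a$ and a lower contact $c$. Let $3I$ be the concentric interval of length $3\lambda$. By Lemma~\ref{slopes}, the slopes of all contacts in $3I$ equal $p_a+O(\lambda)$. (If two contacts of opposite kinds coincide, their slopes are equal by \eqref{parab}.) By Lemma~\ref{slopes} and \eqref{parab}, on $3I\cap J$ the function $f$ is within $C\lambda^2$ of an affine function of slope $p_a$.

Let $f$ be differentiable at $t\in I$. If $t$ is a contact, then $f'(t)=p_t=p_a+O(\lambda)$. Otherwise $t$ lies in a maximal open interval $(\alpha,\beta)$ free of contacts, and $f$ is affine there. If $\beta-\alpha\ge\lambda$, the affine approximation gives $f'(t)=p_a+O(\lambda)$. If $\beta-\alpha<\lambda$, then $\alpha$ and $\beta$ are contacts in $3I$. When they are of opposite kinds, Lemma~\ref{slopes} gives the same conclusion. When both are upper, \eqref{parab} gives $p_\beta-\lambda\le f'(t)\le p_\alpha+\lambda$; two lower contacts are treated in the same way. This proves \eqref{osc}.

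Now take $t_0<\dots<t_N$ in $I$ at which $f'$ exists. Without changing $\sum|f'(t_i)-f'(t_{i-1})|$, we can delete points until the increments alternate in sign. If one increment remains, it is at most $C\lambda$. Otherwise each increment, together with a neighbouring one, spans an interval on which $f'$ is not monotone. By \eqref{osc} the increment is at most $C$ times the length of that interval. So the variation of $f'$ on $I$ is at most $3C\lambda$.

By compactness, every sufficiently short subarc of an edge is convex or has total curvature at most $C_0$ times its length. Hence the edges have finite total curvature, and (iii) holds for the remaining subarcs with a larger constant. The bound on the angles is (b).
\end{proof}

\subsection{Two obstructions}

\begin{proposition}\label{example}
Part 3 of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
Take small numbers $s_k\downarrow0$ with $10\sqrt{s_k}\le s_{k-1}$, and put $\alpha_k=\min(\omega(s_k/2),s_k^{1/4})$. Let $\psi$ be the continuous function which equals $\alpha_k$ on $[s_k,s_{k-1}/2]$ and is affine on the intervals $[s_k/2,s_k]$. It is nondecreasing, and $\psi\le\omega$. Let $\Sigma$ consist of two short symmetric arcs issuing from a point $o$ at the angle $2\pi/3$, each of which has turned towards the other by $\psi(s)$ at arclength $s$.

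Fix $r$ and let $k\to\infty$. Write $\alpha=\alpha_k$ and $L=\sqrt{s_k}$, so that $L=o(\alpha)$. The lines containing the two segments on which $\psi=\alpha$ meet at a point $p$, at the angle $2\pi/3-2\alpha$, and $|p-o|\le C\alpha L^2$. Let $a_\pm$ be the points of these segments at distance $2L$ from $p$. The arc of $\Sigma$ between $a_-$ and $a_+$ has length at least $4L-C\alpha L^2$.

Shift the midpoint of $[pa_\pm]$ outwards, perpendicularly to this segment, by $L^2/r$, and call the result $q_\pm$. Then $\beta:=\angle q_\pm pa_\pm=\arctan(L/r)=o(\alpha)$. Form $\Sigma'$ by replacing the arc by the segments $[a_\pm q_\pm]$ and the regular tripod joining $p,q_-,q_+$. By \eqref{iso} the new part has length
\[
\frac{2L(1+\cos(\alpha-\beta))}{\cos\beta}=4L-(1+o(1))\alpha^2L .
\]
So $\Sigma'$ is shorter than $\Sigma$.

It remains to check the covering. Suppose that a closed disc $D$ of radius $r$ misses $\Sigma'$ and contains a deleted point $x$. The tripod cuts the convex pentagon $a_-q_-pq_+a_+$ into three regions, and $x$ lies in one of them. The boundary of this region lies in $\Sigma'$, except for one side $[vv']$, which is $[pq_-]$, $[pq_+]$ or $[a_-a_+]$. The part of $D$ on the same side of the line $(vv')$ as $x$ is connected and misses the boundary of the region. So it is a circular segment inside the region, with its chord in $[vv']$. Consequently both angles $\angle xvv'$ and $\angle xv'v$ are at most $\arcsin(|v-v'|/2r)$.

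For the sides $[pq_\pm]$ this contradicts $\angle xpq_\pm\ge\beta\sim L/r$. For the side $[a_-a_+]$ it is also impossible: by convexity $x$ is not interior to the triangle $oa_-a_+$, whose base angles tend to $\pi/6$. Thus $\Sigma'$ improves $\Sigma$, and $\diam(\Sigma\triangle\Sigma')\to0$.
\end{proof}

\begin{proposition}\label{bend}
Let a local minimizer in $\R^n$ be a tree as in Theorem~\ref{space}, and let two of its arcs $\gamma_1,\gamma_2$ issue from a common end. Then $\gamma_1''(0)\cdot\gamma_2'(0)\ge0$.
\end{proposition}
\begin{proof}
Let $r=1$, $\gamma=\gamma_1$ and $T_i=\gamma_i'(0)$, and suppose that $\gamma''(0)\cdot T_2<0$. Fix a smooth function $\varphi\not\equiv0$ supported in $[0,1]$, with $0\le\varphi\le1$. Fix also a smooth $1$-periodic map $g\colon\R\to\R^n$ with $g(0)=0$ and $\max g\cdot\nu\ge K_2$ for all unit vectors $\nu$; the constant $K_2$ is chosen below. Let $\eps$ be small and $h=\eps/N$, where $N$ is a large integer. On $[\eps,2\eps]$ replace $\gamma$ by
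\[
\tilde\gamma(s)=\gamma(s)-\frac{h^2}{\eps}\,\varphi\Big(\frac{s-\eps}{\eps}\Big)T_2+h^2g\Big(\frac{s-\eps}{h}\Big),
\]
and put $\tilde\gamma=\gamma$ elsewhere. With $W=\tilde\gamma-\gamma$, the length changes by at most
\[
\int\big(\gamma'\cdot W'+\tfrac12|W'|^2\big)=\int\big(-\gamma''\cdot W+\tfrac12|W'|^2\big)\le h^2\big(-c+C\eps+Ch^2\eps^{-3}\big).
\]
This is negative if we take first $\eps$ and then $h$ small.

We verify the condition of Lemma~\ref{cover} for $x=\gamma(s)$, $s\in[\eps,2\eps]$, and a unit vector $\nu$. Suppose first that $\mu=\max_iT_i\cdot\nu\ge K_0\eps$. Take $z=\gamma_i(3\eps)$, where $i$ attains the maximum. Then $(z-x)\cdot\nu\ge\eps\mu-C\eps^2\ge|z-x|^2/2$, provided $K_0$ is large.

Otherwise $T_2\cdot\nu<K_0\eps$. For $|s'-s|\le2h$ we then have $|\tilde\gamma(s')-x|\le3h$ and
\[
(\tilde\gamma(s')-x)\cdot\nu\ge(s'-s)\,\gamma'(s)\cdot\nu+h^2g\Big(\frac{s'-\eps}{h}\Big)\cdot\nu-K_1h^2 .
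\]
Here $K_1$ does not depend on $g$, and the term with $g$ is absent if $s'\notin[\eps,2\eps]$. If $|\gamma'(s)\cdot\nu|\ge(K_1+5)h$, choose $s'\in\eps+h\mathbb Z$ with $h\le|s'-s|\le2h$ so that the first term is positive. If not, choose $s'$ in the same period as $s$ so that $g\cdot\nu\ge K_2:=2(K_1+5)$. In both cases the right side is at least $5h^2$, as required. So $\Sigma$ can be improved, a contradiction.
\end{proof}

\subsection{Lemmas on forces}

From now on $\Sigma$ either satisfies (i)--(iv) (the \emph{planar case}) or condition 3 of Theorem~\ref{space} (the \emph{spatial case}). In both cases each branching point has three outgoing unit tangents, and their sum is zero.

On an oriented edge we use the parameter $t$ equal to the arclength plus the angles turned at the corners. At a corner the point $\gamma(t)$ stands still, while the unit tangent $T(t)$ moves at unit speed along the shortest arc of the sphere. Thus $T$ is continuous and of bounded variation.

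A \emph{force} is a pair $u=(x_u,\nu_u)\in\Sigma\times\mathbb S^{n-1}$. We define a finite measure $m$ on the set of forces, and write $R(A)=\int_A\nu_u\,dm$ for the resultant of a set $A$. The measure has three parts.
\begin{itemize}
\item At each endpoint there is an \emph{end force}: a unit atom, directed along the outward tangent.
\item At each corner there is a \emph{fan}: the image of $dt$ under $t\mapsto(\gamma(t),-T'(t))$. If the tangent turns there by $\beta\le\pi/3$, the directions of the fan fill an arc of length $\beta$, and its resultant has norm $2\sin(\beta/2)$.
\item On the rest of each edge we take the image of $|dT|$ under $t\mapsto(\gamma(t),-dT/|dT|)$.
\end{itemize}

In the spatial case we modify the third part near each corner or branching point $o$. Let $\Pi$ be the plane of the tangents at $o$, and let $\gamma$ be an arc issuing from $o$. Let $n_0\in\Pi$ be a unit vector orthogonal to $\gamma'(0)$; at a corner we take the one which is an end of the fan. Condition 3 of Theorem~\ref{space} says that $\kappa:=-\gamma''(0)\cdot n_0$ is nonnegative at a corner and zero at a branching point. Choose Lipschitz unit normal fields $n(s)$, $b(s)$ with $n(0)=n_0$ and $b(0)\perp\Pi$. Put $v=-\gamma''-\kappa n$, so that $v(0)\perp\Pi$, and put $\Lambda=1+\sup|v|$. Then
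\[
-\gamma''=\kappa n+(v+\Lambda b)+(-\Lambda b).
\]
Near $o$ we use, for each nonzero field $V$ among these three, the image of $|V|\,ds$ under $s\mapsto(\gamma(s),V/|V|)$. The directions of the last two fields are within $O(s)$ of $\Pi^\perp$. Apart from the fans and the end forces, $m$ has bounded density with respect to length in the spatial case.

In both cases each force $u$ on an edge, other than an end force, has a parameter $t_u$ with $x_u=\gamma(t_u)$ and $\nu_u\perp T(t_u)$. No single value of $t_u$ has positive mass, and
\begin{equation}\label{equil}
T(t')-T(t)=-R(\{u: t<t_u<t'\}).
\end{equation}
For a point $y$ of an oriented edge $E$, let $A(y)$ consist of the forces on $E$ ahead of $y$ and of all forces at or beyond the far end of $E$. By \eqref{equil} and induction from the endpoints, $R(A(y))$ is the forward unit tangent $T(y)$. The resultant of all forces is zero.

We need two more properties. First, for every force $u$ on an edge and every $\lambda\ge0$,
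\begin{equation}\label{L1}
\int(\nu_u\cdot\nu_v)^-\,dm(v)\le C\lambda ,
\end{equation}
where $v$ runs over the forces on the same edge within arclength $\lambda$ of $x_u$, and end forces are excluded. It is enough to check this for small $\lambda$. In the planar case it follows from (iii), since the directions on a short convex arc make acute angles. In the spatial case the part of bounded density contributes $O(\lambda)$, and for $v$ in the fan of a nearby corner $o$ we have $\nu_u\cdot\nu_v\ge-C|x_u-o|$.

Second, near a branching point $o$ with tangents $T_1,T_2,T_3$,
\begin{equation}\label{L2}
m\text{ has bounded density, and }|\nu_u\cdot T_i|\le C|x_u-o|\text{ for }i=1,2,3 .
\end{equation}
In the planar case $m$ vanishes there.

\begin{lemma}\label{inversion}
Let $y$ lie on an oriented edge $E$. Let $A$ be a set of forces such that $X=A\triangle A(y)$ contains no end force and lies sufficiently close to $y$. Then
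\[
|R(A)|\le1+C\int_X|x_u-y|\,dm .
\]
\end{lemma}
\begin{proof}
Suppose first that $X$ lies on $E$; in this paragraph $u,v$ range over the forces on $E$. Put
\[
H(t)=T(0)-R(\{u\notin A: t_u<t\})=T(t)+R(\{v\in A: t_v<t\}).
\]
This is a continuous function of bounded variation. Its initial value is $T(0)$, and its final value is $R(A)$. By the chain rule and $\nu_u\perp T(t_u)$,
\[
|R(A)|^2=1-2\int_{u\notin A}H(t_u)\cdot\nu_u\,dm=1-2\iint_{v\in A,\ u\notin A,\ t_v<t_u}\nu_u\cdot\nu_v\,dm\,dm .
\]
In each pair $(v,u)$ of the last integral, a force which is farthest from $y$ along $E$ belongs to $X$. The other force is within twice that distance of it. Arclength and distance are comparable on $\Sigma$, so \eqref{L1} gives the claim.

In the remaining case $y$ and $X$ are close to a branching point $o$. Let $X'$ be the part of $X$ on the two other edges, and let $A'=A\triangle X'$. Then
\[
|R(A)|^2\le|R(A')|^2+2\int_{X'}|T(y)\cdot\nu_u|\,dm+3m(X)^2 .
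\]
The first term has just been estimated. By \eqref{L2}, for $u\in X'$ we have $|T(y)\cdot\nu_u|\le C(|y-o|+|x_u-o|)\le C|x_u-y|$. Finally, $m(X)^2\le C\int_X|x_u-y|\,dm$, because the density is bounded.
\end{proof}

\subsection{Lemmas on competitors}

\begin{proposition}\label{converse}
In both the planar and the spatial case, $\Sigma$ is the unique minimizer for $N_r(\Sigma)$ for all sufficiently small $r$.
\end{proposition}

The proof occupies this subsection. Suppose that the statement is false. By (a), there are radii $r=r_k\to0$ and minimizers $\Gamma=\Gamma_k\ne\Sigma$ for $N_r(\Sigma)$. They have no loops, and $\H(\Gamma)\le\H(\Sigma)$. We omit the index $k$ and assume it large. Constants do not depend on $k$. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform over points and forces. Two points $a,b\in\Gamma$ are joined by a unique arc, whose length we denote by $d_\Gamma(a,b)$.

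\begin{lemma}\label{arcs}
The sets $\Gamma$ converge to $\Sigma$ in the Hausdorff distance, and their length measures converge weakly to that of $\Sigma$. If $a_k,b_k\in\Gamma_k$ tend to $a,b$, then the arcs from $a_k$ to $b_k$ converge to the arc of $\Sigma$ from $a$ to $b$, together with their lengths and arclength parametrizations.
\end{lemma}
\begin{proof}
A Hausdorff limit of a subsequence is connected and contains $\Sigma$. By Go\l\k ab's theorem it is not longer than $\Sigma$, so it equals $\Sigma$. By the local form of that theorem, a weak limit of the length measures dominates $\H|_\Sigma$. Comparing total masses, we see that it equals $\H|_\Sigma$.

Let a subsequence of the parametrized arcs converge to a $1$-Lipschitz path $\sigma\colon[0,L]\to\Sigma$ from $a$ to $b$. The image of Lebesgue measure under $\sigma$ is at most $\H|_\Sigma$. By the area formula, $\sigma$ visits almost every point at most once. Since $\Sigma$ is a tree, $\sigma$ cannot leave the arc from $a$ to $b$. So $L$ is at most the length of this arc, and $\sigma$ is its arclength parametrization.
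\end{proof}

\paragraph{The skeleton.}
For each force $u$ choose, in a Borel way, a point $p_u\in\Gamma\cap\overline{B_r(x_u+r\nu_u)}$. This is possible because the centre of this ball lies in $N_r(\Sigma)$. With $e_u=|p_u-x_u|\le2r$ we have
\begin{equation}\label{ball}
(p_u-x_u)\cdot\nu_u\ge e_u^2/(2r).
\end{equation}
The \emph{skeleton} $\Gamma_0$ is the union of the arcs joining the points $p_u$ of the end forces.

A branching point $o$ of $\Sigma$ is the only common point of the three arcs joining some three endpoints. By Lemma~\ref{arcs}, the common point $o'$ of the corresponding arcs of $\Gamma$ tends to $o$. If $\Sigma$ has $N$ endpoints, this gives $N-2$ branching points of $\Gamma_0$, which is the largest possible number. So $\Gamma_0$ has the combinatorial type of $\Sigma$, and its edge $E'$ corresponding to an edge $E$ converges to $E$. By Lemma~\ref{arcs}, every point of $\Gamma$ is joined to $\Gamma_0$ by an arc of length $o(1)$. Let $q_u\in\Gamma_0$ be the point where this arc arrives from $p_u$, and put $d_u=|q_u-x_u|=o(1)$.

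Orient each $E'$ like $E$, and orient $\Gamma\setminus\Gamma_0$ away from $\Gamma_0$. Let $\tau(w)$ be the unit tangent, defined for almost all $w\in\Gamma$. For $w\in E'$ let $A(w)$ be the set of forces with $q_u$ strictly beyond $w$. For $w\notin\Gamma_0$ let $A(w)$ be the set of forces for which $w$ lies on the arc from $q_u$ to $p_u$. Put $R(w)=R(A(w))$. Reversing an edge changes the signs of both $\tau$ and $R$ almost everywhere on it, so we may choose orientations freely.

If $w$ is interior to $E'$, $y\in E$ and $|w-y|=o(1)$, then
\begin{equation}\label{local}
A(w)\triangle A(y)\text{ contains no end force and lies within }o(1)\text{ of }y .
\end{equation}
Indeed, the end forces lie on the same sides in both trees. A point $x_u$ which stays away from $y$ is joined to some endpoint by an arc which stays away from $y$. By Lemma~\ref{arcs}, the corresponding arc of $\Gamma$ avoids $w$. Together with Lemma~\ref{inversion}, \eqref{local} gives $|R|\le1+o(1)$ almost everywhere on $\Gamma_0$.

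\paragraph{The trunks.}
For $w\notin\Gamma_0$ the set $A(w)$ contains no end force and lies within $o(1)$ of $w$. So, up to mass $o(1)$, it is part of a single fan. The directions in a fan make angles at most $\pi/3$, so passing to a subset reduces the norm of the resultant. Hence $|R(w)|\le1+o(1)$.

The \emph{trunk} of a critical corner with fan $\Phi$ is the set of $w\in\Gamma\setminus\Gamma_0$ with $m(\Phi\setminus A(w))\le1/100$. For any two such points the sets $A(w)$ intersect. So the trunk is empty or is an arc issuing from $\Gamma_0$, of length $o(1)$. Only finitely many corners turn by more than $\pi/6$. Therefore
\begin{equation}\label{light}
|R|\le1-c\quad\text{outside the skeleton and the trunks.}
\end{equation}

\paragraph{The basic inequality.}
Write $p_u$ minus a fixed point of $\Gamma$ as the integral of the tangent along the arc between them. Since the total resultant is zero, Fubini's theorem gives
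\[
\int p_u\cdot\nu_u\,dm=\int_\Gamma\tau\cdot R\,d\H,\qquad\text{and in the same way}\qquad\int x_u\cdot\nu_u\,dm=\H(\Sigma).
\]
Put $\Delta=\int_\Gamma(|R|-1)^+d\H=o(1)$. Let $S=S_k$ be \emph{any} positive numbers with $\Delta\le S=o(1)$. From $\H(\Gamma)\le\H(\Sigma)$ we get
\begin{equation}\label{basic}
\int_\Gamma\big(\max(1,|R|)-\tau\cdot R\big)\,d\H+\int(p_u-x_u)\cdot\nu_u\,dm\le\Delta\le S .
\end{equation}
Both integrands are nonnegative. Our goal is to prove $\Delta=o(S)$.

Put $G=R/\max(1,|R|)$. By \eqref{ball}, \eqref{light} and \eqref{basic},
\begin{equation}\label{small}
\int_\Gamma|\tau-G|^2d\H\le2S,\qquad\int e_u^2\,dm\le2rS,\qquad\H\big(\Gamma\setminus(\Gamma_0\cup\text{trunks})\big)\le CS .
\end{equation}
Suppose that $\xi$ is a unit vector and $G\cdot\xi\ge1/4$ on a positively oriented arc from $a$ to $b$. Then $\tau\cdot\xi\ge1/8$ outside a part of the arc of length at most $CS$. Hence
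\begin{equation}\label{NB}
d_\Gamma(a,b)\le8\,\xi\cdot(b-a)+CS .
\end{equation}

\paragraph{Charts.}
Let $o$ be a point of an edge $E$. If $o$ is an end of $E$, orient $E$ away from $o$ and let $\xi$ be the tangent at $o$. Otherwise let $\xi$ be the unit bisector of the incoming and outgoing unit tangents. In a small fixed neighbourhood of $o$,
\[
\xi\cdot T\ge1/2\ \text{ on }E,\qquad\xi\cdot G\ge1/2\ \text{ on }E' .
\]
To see the second inequality, note that by \eqref{local} the vector $R(w)$ is close to the outgoing tangent plus the resultant of a part of the fan at $o$, if there is one. The $\xi$-component of such a sum is at least $2\cos(\beta/2)-1\ge\sqrt3-1$.

For $w\in E'$ near $o$, let $y(w)\in E$ be the point near $o$ with $\xi\cdot y(w)=\xi\cdot w$. If there is no such point, then $o$ is an end of $E$, and we put $y(w)=o$. In either case $|y(w)-w|=o(1)$. A force is \emph{misplaced at $w$} if it belongs to $A(w)\triangle A(y(w))$.

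Let $o$ be a branching point with edges $E_1,E_2,E_3$. We put $\zeta=|o'-o|$, and call $u$ \emph{stray} if $x_u\in E_j$ and $q_u\in E_i'$ for some $i\ne j$. Stray forces lie within $o(1)$ of $o$, so their mass is $o(1)$. In other charts there are no stray forces.

\begin{lemma}\label{misplaced}
If $u$ is misplaced at $w$ and is not stray, then
\[
|x_u-y(w)|+d_\Gamma(w,q_u)\le C(d_u+S).
\]
For a stray force the same holds with $C(d_u+S+\zeta)$ on the right, and also $|x_u-o|\le C(d_u+S+\zeta)$.
\end{lemma}
\begin{proof}
Write $y=y(w)$. A misplaced force which is not stray has $x_u\in E$ and $q_u\in E'$. Suppose that $q_u$ is ahead of $w$ and $x_u$ is not ahead of $y$. Then $y$ is not the initial end of $E$, so $\xi\cdot y=\xi\cdot w$ and
\[
\xi\cdot(q_u-w)+\xi\cdot(y-x_u)\le d_u .
\]
In the opposite case we use $\xi\cdot y\ge\xi\cdot w$ to get $\xi\cdot(w-q_u)+\xi\cdot(x_u-y)\le d_u$. In both cases \eqref{NB} and $\xi\cdot T\ge1/2$ give the claim.

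Now let $u$ be stray, with $x_u\in E_j$ and $q_u\in E_i'$. Put $o=0$ and $\delta_u=d_u+S+\zeta$. Since $T_i\cdot x_u\le-|x_u|/3$, inequality \eqref{NB} on $E_i'$ gives
\[
\tfrac18d_\Gamma(o',q_u)-CS\le T_i\cdot(q_u-o')\le d_u+\zeta-\tfrac13|x_u| .
\]
So $|x_u|+d_\Gamma(o',q_u)\le C\delta_u$. If $u$ is misplaced at $w$, then either $q_u$ is ahead of $w$, or $x_u$ is ahead of $y$ and so $\xi\cdot w\le|x_u|$. In both cases $d_\Gamma(o',w)\le C\delta_u$, in the second by \eqref{NB}. Hence also $|y|\le2|w|\le C\delta_u$.
\end{proof}

The next lemma is the only place where (iv) is used.

\begin{lemma}\label{trunk}
Each trunk has length $\ell=o(S^{2/3})$, and the integral of $(|R|-1)^+$ over it is $o(S)$.
\end{lemma}
\begin{proof}
Put the critical corner at the origin. Let $\Pi$ be its plane, $\Phi$ its fan and $T_-$ the incoming unit tangent. Let $\nu_+$ be the last direction of the fan, and $\nu_0=R(\Phi)$ the middle one. Let the trunk run from $z\in E'$ to $z'$, and let $B$ be the closure of the component of $\Gamma\setminus\Gamma_0$ containing it.

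Call a unit vector $\nu\in\Pi$ \emph{admissible} if $\nu\cdot\nu_0\ge1/2$. Call \emph{convex} the forces of $\Phi$ and, in the planar case, all forces in a small fixed neighbourhood of the corner; by (iii) the edge is convex there. The directions of convex forces are admissible and make acute angles with each other, and $x_u\cdot\nu_u\ge0$ for these forces. Other forces near the corner exist only in the spatial case, and they have bounded density. By \eqref{small} and Chebyshev's inequality, for $\lambda\ge(rS)^{1/3}$,
\begin{equation}\label{cheb}
m\{u\text{ near the corner, not convex}: |x_u|\le C(e_u+\lambda)\}\le C'\lambda+2rS/\lambda^2\le C''\lambda .
\end{equation}

\emph{Step 1. The position of the trunk.}
The set $\Phi\cap A(z')$ is the whole fan up to mass $1/100$. For $u$ in this set, $x_u=0$ and $|p_u-z'|\le CS$. Moreover $p_u\cdot\nu_u\ge0$, and the integral of this quantity is at most $S$. So the integral of $|z'\cdot\nu_u|$ over this set is $O(S)$, and therefore the projection of $z'$ to $\Pi$ is $O(S)$. Also, by \eqref{small}, $|z'|\le C(\sqrt{rS}+S)=o(\sqrt S)$.

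On the trunk $|R-\nu_0|\le1/100+o(1)$, so \eqref{NB} applies there with any admissible vector. Every point of $B$ is within $CS$ of the trunk. Thus for admissible $\nu$,
\begin{equation}\label{cone}
|z'-p|+8\,\nu\cdot p\le CS\quad(p\in B),\qquad\ell+8\,\nu\cdot z\le CS .
\end{equation}

\emph{Step 2. A test point.}
Let $x_*=\gamma(t_*)$ be the point at arclength $\sqrt S$ after the corner. Let $\nu_*$ be the outer unit normal orthogonal to $T(t_*)$ in the planar case, and let $\nu_*=\nu_+$ in the spatial case. Choose $p_*\in\Gamma\cap\overline{B_r(x_*+r\nu_*)}$ and put $e=|p_*-x_*|$. Since $x_*\cdot\nu_*\ge-CS$,
\begin{equation}\label{test}
\nu_*\cdot p_*\ge e^2/(2r)-CS .
\end{equation}
If $p_*\in B$, then \eqref{cone} gives $|z'-p_*|+e^2/r\le CS$. This implies $|x_*|=o(\sqrt S)$, which is false. So $p_*\notin B$.

Let $W$ be the set of convex forces with $t_u<t_*$ and with $q_u$ strictly ahead of $z$. If $m(W)>0$, choose $u\in W$ such that $m\{v\in W:t_v<t_u\}\le S$, and replace $x_*,\nu_*,t_*,p_*,e$ by $x_u,\nu_u,t_u,p_u,e_u$. With or without this replacement, \eqref{test} holds, $\nu_*$ is admissible, $p_*\notin B$, and
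\[
\xi\cdot x_*\le\sqrt S,\qquad|\nu_*\cdot T(t_*)|\le C\sqrt S .
\]
Let $q_*$ be the point at which $p_*$ is attached to the skeleton. Then $|p_*-q_*|\le CS$, so \eqref{cone} and \eqref{test} give
\begin{equation}\label{lower}
\nu_*\cdot(q_*-z)\ge\frac{e^2}{2r}+\frac\ell8-CS .
\end{equation}

\emph{Step 3. The length of the trunk.}
Suppose that $q_*$ is not ahead of $z$. Then no replacement was made, and $\nu_*=\nu_++o(1)$. Between $q_*$ and $z$ we have $|R-T_-|\le1/100+o(1)$, and $T_-\cdot\nu_+=\sqrt3/2$. By \eqref{NB}, $\nu_*\cdot(z-q_*)\ge-CS$. So $\ell\le CS$ by \eqref{lower}.

Suppose now that $q_*$ is ahead of $z$, and put $\lambda=\sqrt S+e+\ell+(rS)^{1/3}$. We have $|z|\le\ell+|z'|\le C\lambda$, and so $d_\Gamma(z,q_*)\le C\lambda$ by \eqref{NB}. Let $A_*$ be the set of forces ahead of $t_*$, including those beyond the edge. For $w$ between $z$ and $q_*$,
\[
R(w)=T(t_*)+R(A(w)\setminus A_*)-R(A_*\setminus A(w)).
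\]
We estimate the $\nu_*$-component from above. The convex forces in $A(w)\setminus A_*$ have mass at most $S$, by Step 2. The convex forces in $A_*\setminus A(w)$ give a nonpositive contribution. Any other force in these two sets is either misplaced at $w$ or lies between $y(w)$ and $x_*$. It occurs only in the spatial case, where $|x_*|\le\sqrt S$. By Lemma~\ref{misplaced} it satisfies $|x_u|\le C(e_u+\lambda)$, so \eqref{cheb} applies. Altogether $\nu_*\cdot G(w)\le C\lambda$.

Integrating from $z$ to $q_*$, and using \eqref{small} and \eqref{lower}, we obtain
\[
\frac{e^2}{r}+\ell\le C\big(S+\lambda^2+\sqrt{S\lambda}\big)\le C\big(e^2+\ell^2+\sqrt{Se}+\sqrt{S\ell}\big)+o(S^{2/3}).
\]
By Young's inequality, $C\sqrt{Se}\le e^2/(4r)+C'r^{1/3}S^{2/3}$ and $C\sqrt{S\ell}\le\ell/4+C'S$. The terms $Ce^2$ and $C\ell^2$ are absorbed by the left side. Hence $\ell=o(S^{2/3})$.

\emph{Step 4. The forces carried by the trunk.}
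Let $X$ be the set of forces outside $\Phi$ with $p_u\in B$. On the trunk $|R|\le1+m(X)$, so it remains to prove $m(X)\le CS^{1/3}$. In the spatial case $|x_u|\le e_u+\ell+C\sqrt S$ for $u\in X$, and we apply \eqref{cheb} with $\lambda=S^{1/3}$.

In the planar case $x_u\cdot\nu_u\le p_u\cdot\nu_u\le CS$ for $u\in X$, by \eqref{cone}. Let $s_u$ be the arclength from the corner to $x_u$, and let $\psi_u$ be the angle between $\nu_u$ and the nearest end of the fan. Let $\psi(s)$ be the total curvature of the arc of length $s$ on the same side of the corner. By (iv) we have $s_u\ge c\psi_u^2$, and $\psi(s)\le\psi_u/2$ for $s\le c\psi_u^2$. Therefore
\[
x_u\cdot\nu_u=\int_0^{s_u}\sin(\psi_u-\psi(s))\,ds\ge c\,\psi_u^3 .
\]
So $\psi_u\le CS^{1/3}$ on $X$. Here $m$ is the angular measure, so $m(X)\le CS^{1/3}$.
\end{proof}

By Lemma~\ref{trunk} and \eqref{small}, $d_u\le e_u+o(S^{2/3})$. Hence
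\begin{equation}\label{dsmall}
\int(d_u+S)^2\,dm=o(S).
\end{equation}

\begin{lemma}\label{torque}
At each branching point, $\zeta\le C\sqrt S$.
\end{lemma}
\begin{proof}
We compare moments of forces. Put $o=0$. Let $Y_i$ be the component of $\Gamma\setminus\{o'\}$ containing the interior of $E_i'$, and let $A_i=\{u:p_u\in Y_i\}$. Let $A_i^0$ be the set of forces on the corresponding component of $\Sigma\setminus\{o\}$. Fubini's theorem and \eqref{small} give
\[
\int_{A_i}(p_u-o')\wedge\nu_u\,dm=\int_{Y_i}\tau\wedge R\,d\H=O(\sqrt S),\qquad\int_{A_i^0}x_u\wedge\nu_u\,dm=0 .
\]
The set $A_i\triangle A_i^0$ consists of stray forces, whose mass is $o(1)$. So $R(A_i)=T_i+o(1)$. By Lemma~\ref{misplaced} and \eqref{dsmall}, the integral of $|x_u|$ over the stray forces is at most $C\sqrt S+o(\zeta)$. Also $\int e_u\,dm\le C\sqrt S$. It follows that $|o'\wedge T_i|\le C\sqrt S+o(\zeta)$. Since $T_1$ and $T_2$ are linearly independent, the lemma follows.
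\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{converse}]
Finitely many charts cover the skeleton. In each of them, Lemma~\ref{inversion} bounds $(|R(w)|-1)^+$ by $C\int|x_u-y(w)|\,dm$, where the integral is over the forces misplaced at $w$. Integrate in $w$ and change the order of integration. By Lemma~\ref{misplaced}, a force contributes at most $C(d_u+S)^2$, or $C(d_u+S+\zeta)^2$ if it is stray. The stray forces have mass $o(1)$. By \eqref{dsmall} and Lemma~\ref{torque},
\[
\int_{\Gamma_0}(|R|-1)^+\,d\H=o(S).
\]
Together with \eqref{light} and Lemma~\ref{trunk}, this gives $\Delta=o(S)$.

If $\Delta>0$ along a subsequence, the choice $S=\Delta$ gives a contradiction. So $\Delta=0$ for large $k$, and $S$ may be any positive sequence tending to zero. Then \eqref{small} and Lemmas~\ref{trunk} and~\ref{torque} show that, for large $k$:
\begin{itemize}
\item $\Gamma=\Gamma_0$, and $o'=o$ for each branching point;
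\item $p_u=x_u$ for almost all $u$, and $\tau=G$ almost everywhere.
\end{itemize}
So each edge $E'$ has the same ends as $E$, and in every chart the coordinate along $\xi$ increases on both of them.

Let $Z\subset E$ be the closed set supporting the forces on $E$. Then $Z\subset\Gamma$. Near a branching point $o$, the function $T_i\cdot(x-o)$ is nonnegative on $E_i'$ and negative on $E_j\setminus\{o\}$ for $j\neq i$. Hence $Z\subset E'$, and $E'$ passes through the points of $Z$ in the same order as $E$. By \eqref{equil}, the components of $E\setminus Z$ are segments. So $\H(E')\ge\H(E)$, with equality only if $E'=E$. Since $\H(\Gamma)\le\H(\Sigma)$, we conclude that $\Gamma=\Sigma$. This contradicts the choice of $\Gamma$.
\end{proof}

\end{document}
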